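\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mat}{Mat}
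\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\providecommand{\twomat}[4]{\left(\begin{matrix}#1&#2\\#3&#4\end{matrix}\right)}

\begin{document}

\title[Fourier coefficients of vvmfs]{Mean squares and correlations of Fourier coefficients of vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean square size of the Fourier coefficients of cusp forms for an irreducible representation of the modular group of any rank. The only hypothesis is the necessary one that the eigenvalues of the $T$-matrix have absolute value one. The answer is an asymptotic formula of Rankin--Selberg type. Its exponent is a critical exponent of the representation, and its constant is a Petersson product that we construct. We deduce that the Ramanujan bound holds on average exactly for unitarizable representations. Finally we show that shifted convolution sums have main terms, given by the Fourier coefficients of a singular continuous measure, unless the representation is the tensor product of a unitary representation with a symmetric power of the standard one.
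\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

The subject of this paper is the size of the Fourier coefficients of modular forms for a complex representation $\rho$ of $\Gamma = \SL_2(\ZZ)$. In rank two these forms are hypergeometric. In rank four, Franc and Mason \cite{FM} reduce their computation to a recursion, and find closed formulas for three special families. In general no such formulas are available, and one wants to read off the behaviour of the coefficients directly from $\rho$.

At the finite primes this is the problem of unbounded denominators, for which see \cite{FGM} and \cite{CDT}. At the infinite prime the basic general result is due to Knopp and Mason \cite{KM1}, \cite{KM2}, and was extended to other Fuchsian groups in \cite{BBF}. It says that if the eigenvalues of $\rho(T)$ have absolute value one, then the coefficients grow at most polynomially. The exponent comes from a worst case estimate for $\|\rho(\gamma)\|$. When $\rho$ is unitary, the method of Rankin and Selberg \cite{Rankin}, \cite{Selberg} gives the true mean square, and twists by symmetric powers of the inclusion $\nu\colon\Gamma\to\GL_2(\CC)$ can be handled by differentiation. To our knowledge the true order of growth has not been found for any other irreducible representation.

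Let $\rho$ be irreducible, with the eigenvalues of $\rho(T)$ on the unit circle. We allow $\rho$ to have infinite image and $\rho(T)$ to have Jordan blocks. Define $\delta=\delta(\rho)$ by letting $1+\delta$ be the abscissa of convergence of $\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|^2\|\gamma\|^{-2s}$. Let $F$ be a nonzero cusp form of weight $k$ for $\rho$, and let $q^\alpha\sum c_nq^n$ be one of its components. We prove the following:
\begin{enumerate}
\item[(a)] there is an asymptotic formula
\[
\sum_{n\leq X}|c_n|^2\sim C\,\langle F,F\rangle\,\frac{(4\pi X)^{k+\delta}}{\Gamma(k+\delta+1)},
\]
where $\langle\ ,\ \rangle$ is a Petersson product attached to $\rho$, and $C>0$ is independent of $F$ and $k$ (Theorem \ref{t:main} and Corollary \ref{c:component});
\item[(b)] one has $\delta\geq0$, with equality if and only if $\rho$ is unitarizable, so that for all other $\rho$ the bound $c_n=O(n^{(k-1)/2+\veps})$ fails by a power of $n$ (Theorem \ref{t:unitary});
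\item[(c)] the correlations
\[
\lim_{X\to\infty}\ \sum_{n\leq X}c_{n+\ell}\overline{c_n}\Big/\sum_{n\leq X}|c_n|^2
\]
exist, are independent of $F$ and $k$, and are the Fourier coefficients of a probability measure on $[0,1]$. This measure is Lebesgue measure if $\rho\cong\Sym^r\nu\otimes\sigma$ with $\sigma$ unitary, and it is singular continuous for every other $\rho$ (Theorem \ref{t:dichotomy}).
\end{enumerate}
By (c), cancellation in shifted convolution sums, which is familiar for classical cusp forms, characterizes a very special class of representations. In rank four, for instance, it fails unless $\rho$ is unitarizable, a tensor product of $\nu$ with a unitary representation, or a twist of $\Sym^3\nu$ by a character.

The classical proof of (a) depends on the self-adjointness of the Laplacian, which is lost when $\rho$ is not unitary. We replace it by positivity. The Eisenstein series for $\rho\otimes\bar\rho$ takes values in Hermitian forms, and continued fractions express it through an operator that preserves the cone of positive forms (Sections \ref{s:cf} and \ref{s:transfer}). Irreducibility forces the first pole to be simple, and the parabolic element $T$ rules out other poles on the same vertical line. The residue is the metric that defines the Petersson product (Section \ref{s:petersson}). Parts (b) and (c) rest on a rigidity statement proved in Section \ref{s:ac}.

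Our results have two limitations. We obtain no error term in (a). Also, for individual coefficients we only place the exponent of growth between $(k+\delta-1)/2$ and $(k+\delta)/2$, with a strict inequality at the upper end in the singular case. In particular we do not address the question in \cite[\S 6]{Rached}, following \cite[\S 7.4.8]{CDT}, of whether the infinite prime detects noncongruence representations of finite image.

Several of our tools come from earlier work. Eisenstein series with nonunitary twists were studied by Deitmar and Monheim \cite{DM}. Transfer operators for the modular group go back to Mayer \cite{Mayer}, and Fedosova and Pohl \cite{FP} used them for the class of representations considered here. Our matrix-valued measure is an analogue, for continued fractions, of Kusuoka's measure \cite{Kusuoka}, \cite{JOP}. Lemma \ref{l:bridge} is a device of Feng \cite{Feng}, and the passage to a Markov chain on projective space is standard for products of random matrices \cite{GL}. The use of ergodicity in Section \ref{s:ac} imitates the proof that a boundary map between Fuchsian lattices is either singular or a M\"obius transformation.

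\section{Vector-valued modular forms}
\label{s:vvmfs}

Let $\rho\colon\Gamma\to\GL_d(\CC)$ be a representation, and put
\begin{align*}
T&=\twomat1101,& U&=\twomat1011,& S&=\twomat0{-1}10.
\end{align*}
For $\tau=x+iy$ write $q=e^{2\pi i\tau}$ and $dA=y^{-2}dx\,dy$. The automorphy factor $j(\gamma,\tau)$ is defined by $\gamma(\tau,1)^t=j(\gamma,\tau)(\gamma\tau,1)^t$. We use the Euclidean norm on vectors and the operator norm on matrices. The conjugate transpose of a matrix $M$ is $M^*$, and $M\geq0$ means that $M$ is positive semidefinite.

\begin{dfn}
Following \cite{FP}, we call $\rho$ \emph{nonexpanding} if every eigenvalue of $\rho(T)$ has absolute value one.
\end{dfn}

If $\rho$ is nonexpanding, there is a unique choice of exponents $L$, that is, a matrix with $\rho(T)=e^{2\pi iL}$, whose eigenvalues lie in $(0,1]$. It is a polynomial in $\rho(T)$. We always use this choice.

\begin{dfn}
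A \emph{cusp form} of weight $k\in\ZZ$ for a nonexpanding $\rho$ is a holomorphic function $F\colon\uhp\to\CC^d$ such that $F(\gamma\tau)=j(\gamma,\tau)^k\rho(\gamma)F(\tau)$ for $\gamma\in\Gamma$, and
\[
\tilde F(\tau)=e^{-2\pi iL\tau}F(\tau)=\sum_{n\geq0}a_nq^n,\qquad a_n\in\CC^d.
\]
The $a_n$ are the \emph{Fourier coefficients} of $F$. The space of cusp forms is denoted $S_k(\rho)$.
\end{dfn}

This is the space $M_k(\rho,L)$ of \cite[\S2]{FM}, and $\bigoplus_kS_k(\rho)$ is free of rank $d$ over $\CC[E_4,E_6]$. If $1$ is not an eigenvalue of $\rho(T)$, every form that is holomorphic at the cusp is a cusp form. A cusp form decays exponentially as $y\to\infty$, uniformly for bounded $x$.

If a nonzero row vector $\xi$ is a left eigenvector of $\rho(T)$, then $\xi L=\alpha\xi$ for some $\alpha$, and $\xi F=q^\alpha\sum c_nq^n$ with $c_n=\xi a_n$. We call such a series a \emph{component} of $F$.

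\begin{rmk}
The nonexpanding hypothesis cannot be dropped. Suppose that $\rho$ is irreducible, and that some nonzero form $F$, for some choice of exponents, has polynomially bounded coefficients. Then $\|F\|$ is bounded by a power of $1/y$ when $|x|,y\leq1$. The values of $F$ span $\CC^d$, and $F(ST^b\tau)=(\tau+b)^k\rho(S)\rho(T)^bF(\tau)$. Hence $\|\rho(T)^b\|$ grows at most polynomially as $b\to\pm\infty$, and $\rho$ is nonexpanding.
\end{rmk}

\begin{dfn}
The \emph{growth exponent} of $\rho$ is $\delta=s_0-1$, where $s_0$ is the abscissa of convergence of
\begin{equation}
\label{eq:poincare}
\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|^2\|\gamma\|^{-2s}.
\end{equation}
\end{dfn}

The number of $\gamma$ with $\|\gamma\|\leq R$ has order of magnitude $R^2$. Since $\Gamma$ has finite abelianization, $|\det\rho|=1$, so that $\|\rho(\gamma)\|\geq1$. Therefore $\delta\geq0$.

\begin{ex}
\label{ex:quasi}
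We say that $\rho$ is of \emph{quasimodular type} if $\rho\cong\Sym^r\nu\otimes\sigma$ with $r\geq0$ and $\sigma$ unitary. In this case $\|\rho(\gamma)\|\asymp\|\gamma\|^r$, and so $\delta=r$.
\end{ex}

From now on $\rho$ is irreducible and nonexpanding unless we say otherwise. Let $m+1$ be the size of the largest Jordan block of $\rho(T)$. As $U$ is conjugate to $T^{-1}$, both $\|\rho(T^b)\|$ and $\|\rho(U^b)\|$ are $\asymp b^m$ for $b\geq1$. Implied constants may depend on $\rho$.

\section{Continued fractions}
\label{s:cf}

The matrices in $\Gamma$ with nonnegative entries form the free monoid on $T$ and $U$. Let $\cA$ be the set of matrices
\[
U^aT^b=\twomat1ba{ab+1},\qquad a,b\geq1.
\]
Let $\cA^n$ be the set of products of $n$ elements of $\cA$, let $\Sigma=\bigcup_{n\geq0}\cA^n$, and write $|w|=n$ for $w\in\cA^n$. Since
\[
U^aT^b\tau=\cfrac{1}{a+\cfrac{1}{b+\tau}},
\]
the elements of $\cA$ are the inverse branches of the square of the Gauss map. They send the compact half disc
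\[
\cD=\{\tau\in\CC\mid |\tau-\tfrac12|\leq\tfrac12,\ \im\tau\geq0\}
\]
into itself.

Let $N(w)$ be the lower right entry of $w\in\Sigma$. By induction it is the largest entry of $w$. Hence, for $w,w'\in\Sigma$ and $\tau\in\cD$,
\begin{equation}
\label{eq:distortion}
\begin{gathered}
N(w)N(w')\leq N(ww')\leq2N(w)N(w'),\qquad N(w)\geq2^{|w|},\\
N(w)\leq|j(w,\tau)|\leq2N(w).
\end{gathered}
\end{equation}
On $\cD$ the map $w$ has Lipschitz constant at most $N(w)^{-2}\leq4^{-|w|}$, and $\log|j(w,\tau)|$ has Lipschitz constant at most $1$. The interval $I_w=w[0,1]$ has length $|I_w|\asymp N(w)^{-2}$. For fixed $|w|$ these intervals have disjoint interiors, and they cover the irrational points of $[0,1]$.

\begin{lem}
\label{l:bridge}
There are a finite set $J\subseteq\Sigma$ and a constant $c>0$ such that $\rho(J)$ spans $\Mat_d(\CC)$, and
\[
\sum_{u\in J}\|M\rho(u)M'\|^2\geq c\|M\|^2\|M'\|^2\qquad\text{for all }M,M'\in\Mat_d(\CC).
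\]
\end{lem}
\begin{proof}
The set $\cA$ generates $\Gamma$ as a group, so $\Sigma$ acts irreducibly. By Burnside's theorem a finite subset of $\rho(\Sigma)$ spans $\Mat_d(\CC)$. The left side is then positive when $\|M\|=\|M'\|=1$, and we conclude by compactness.
\end{proof}

For real $s$ define
\[
Z_n(s)=\sum_{w\in\cA^n}N(w)^{-2s}\|\rho(w)\|^2.
\]

\begin{prop}
\label{p:pressure}
We have $m+\frac12<s_0<\infty$, and $1\leq Z_n(s_0)\ll1$ for all $n$.
\end{prop}
\begin{proof}
Given $\gamma\in\Gamma$, one of the matrices $S^i\gamma S^{i'}$ has nonnegative entries, and then $US^i\gamma S^{i'}T\in\Sigma$. This defines a map $\Gamma\to\Sigma$ with fibres of bounded size, which changes $\|\gamma\|$ and $\|\rho(\gamma)\|$ by bounded factors. Thus \eqref{eq:poincare} converges if and only if $\sum_nZ_n(s)$ does.

For $s>m+\frac12$ the sum $Z_1(s)$ is finite, and the terms $UT^b$ show that $Z_1(s)\to\infty$ as $s$ decreases to $m+\frac12$. By \eqref{eq:distortion} we have $Z_{n+n'}\leq Z_nZ_{n'}$, so that $\lambda(s)=\lim Z_n(s)^{1/n}$ exists. Applying Lemma \ref{l:bridge} to the words $wuw'$ gives
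\begin{equation}
\label{eq:super}
c'Z_n(s)Z_{n'}(s)\leq\sum_{u\in J}Z_{n+|u|+n'}(s),
\end{equation}
where $c'>0$ can be taken uniform for bounded $s$. The right side is at most $Z_{n+n'}\sum_uZ_{|u|}$. Hence $Z_n$ is also supermultiplicative up to a constant, and Fekete's lemma gives
\[
\lambda(s)^n\leq Z_n(s)\leq C(s)\lambda(s)^n.
\]

If $\lambda(s)<1$, we may take $n'=1$ in \eqref{eq:super} and sum over $n$ to get $c'Z_1(s)\leq|J|$. Therefore $\lambda(s)\geq1$ for $s$ close to $m+\frac12$. By H\"older's inequality $\log\lambda$ is convex, hence continuous, on $(m+\frac12,\infty)$. Moreover $\lambda(s+\veps)\leq4^{-\veps}\lambda(s)$ for $\veps>0$. So $\lambda$ takes the value $1$ at exactly one point of this interval, and that point is the abscissa of convergence $s_0$.
\end{proof}

\section{The transfer operator}
\label{s:transfer}

Let $\cB$ be the Banach space of Lipschitz functions $Q\colon\cD\to\Mat_d(\CC)$, with norm $\|Q\|_\infty+\Lip(Q)$. For $\re s>m+\frac12$ define
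\[
(\cL_sQ)(\tau)=\sum_{w\in\cA}|j(w,\tau)|^{-2s}\rho(w)^*Q(w\tau)\rho(w).
\]
The power $\cL_s^n$ is given by the same sum taken over $\cA^n$. The estimates of Section \ref{s:cf} show that $\cL_s$ is a holomorphic family of bounded operators, and that
\begin{equation}
\label{eq:LY}
\begin{aligned}
\|\cL_s^nQ\|_\infty&\leq Z_n(\re s)\|Q\|_\infty,\\
\Lip(\cL_s^nQ)&\leq Z_n(\re s)\left(4^{-n}\Lip(Q)+2|s|\,\|Q\|_\infty\right).
\end{aligned}
\end{equation}
In particular $\sum_n\cL_s^n$ converges to $(1-\cL_s)^{-1}$ when $\re s>s_0$.

Suppose that $\re s=s_0$. The unit ball of $\cB$ is compact for the norm $\|\cdot\|_\infty$. Given this, \eqref{eq:LY} and Proposition \ref{p:pressure}, Hennion's theorem \cite{Hennion} says that the spectrum of $\cL_s$ outside the closed disc of radius $\frac14$ consists of isolated eigenvalues of finite multiplicity. Since the powers of $\cL_s$ are bounded, these eigenvalues have absolute value at most one, and those of absolute value one are semisimple.

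By a \emph{matrix measure} we mean a finite Borel measure on $[0,1]$ with values in the positive semidefinite matrices. If $\mu$ is one, write $\mu(Q)=\int_0^1\Tr(Q\,d\mu)$.

\begin{prop}
\label{p:spectrum}
There exist an everywhere positive definite function $P\in\cB$, a matrix measure $\mu$ and a number $\chi>0$ such that the following hold:
\begin{enumerate}
\item $\cL_{s_0}P=P$ and $\mu(P)=\mu(I_d)=1$;
\item for all $Q\in\cB$, the averages $\frac1n\sum_{i<n}\cL_{s_0}^iQ$ converge in $\cB$ to $\mu(Q)P$;
\item for all $Q\in\cB$, the $\cB$-valued function
\[
(1-\cL_s)^{-1}Q-\frac{\mu(Q)P}{\chi\cdot(s-s_0)}
\]
extends holomorphically to a neighbourhood of the half plane $\re s\geq s_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\cL=\cL_{s_0}$. By the discussion above, the averages of the powers of $\cL$ converge to the spectral projection $\Pi$ onto $\ker(1-\cL)$. Set $P=\Pi I_d$. Lemma \ref{l:bridge} and Proposition \ref{p:pressure} give
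\[
\sum_{u\in J}v^*(\cL^{n+|u|}I_d)(\tau)v\gg\sum_{w\in\cA^n}N(w)^{-2s_0}\sum_{u\in J}\|\rho(w)\rho(u)v\|^2\gg\|v\|^2.
\]
Averaging over $n$ shows that $P$ is positive definite.

Let $\Sigma$ act on points $z=(\tau,[v])$ of $\cD\times\PP^{d-1}(\CC)$ by $wz=(w\tau,[\rho(w)v])$. Since $\cL P=P$, the positive numbers
\begin{equation}
\label{eq:prob}
p_w(z)=|j(w,\tau)|^{-2s_0}\,\frac{v^*\rho(w)^*P(w\tau)\rho(w)v}{v^*P(\tau)v}
\end{equation}
have sum $1$ over $w\in\cA^n$. Suppose that $\cL_{s_0+it}Q=Q$, with $t$ real and $Q\neq0$. The continuous function $\phi(z)=v^*Q(\tau)v/v^*P(\tau)v$ is not identically zero, and
\begin{equation}
\label{eq:markov}
\phi(z)=\sum_{w\in\cA^n}p_w(z)\,|j(w,\tau)|^{-2it}\phi(wz).
\end{equation}

We first show that $t=0$. Choose $z$ where $|\phi|$ is largest. Then \eqref{eq:markov} forces $\phi(wz)=|j(w,\tau)|^{2it}\phi(z)$ for all $w\in\Sigma$. Take $w=UT^b$ and let $b\to\infty$, so that $w\tau\to1$ and $j(w,\tau)=\tau+b+1$. Let $E$ be the semisimple part of $\rho(T)$. The powers of $E$ lie in a compact group, and $\rho(T)^bv=b^e(E^bv_0+o(1))$ for some integer $e\geq0$ and some $v_0\neq0$. Hence
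\[
\phi(1,[\rho(U)E^bv_0])=b^{2it}\phi(z)+o(1).
\]
The left side is a continuous function of $E^b$, so its averages over $b\leq X$ converge as $X\to\infty$, by Weyl's equidistribution theorem. The averages of $b^{2it}$ equal $X^{2it}/(1+2it)+o(1)$, and they converge only when $t=0$. Thus $1-\cL_s$ is invertible at every point of the line $\re s=s_0$ other than $s_0$.

Next we show that $\ker(1-\cL)=\CC P$. This kernel is spanned by Hermitian functions, so we may assume that $Q$ is Hermitian and $\phi$ is real. Choose $z=(\tau,[v])$ where $\phi$ is largest, and put $Q'=\phi(z)P-Q$. Then $Q'\geq0$ and $\cL Q'=Q'$. By \eqref{eq:markov}, the form $Q'(w\tau)$ vanishes on $\rho(w)v$ for every $w\in\Sigma$. Let $w\in\cA^n$, $u\in J$ and $\tau'\in\cD$. The points $w\tau'$ and $wu\tau$ are at distance at most $4^{-n}$. Therefore the positive semidefinite form $\rho(w)^*Q'(w\tau')\rho(w)$ takes a value $O(4^{-n}\|\rho(w)\|^2)$ on $\rho(u)v$. The vectors $\rho(u)v$ span $\CC^d$, so the norm of this form obeys the same bound. Summing over $w$ gives
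\[
\|Q'(\tau')\|=\|(\cL^nQ')(\tau')\|\ll4^{-n}Z_n(s_0),
\]
and hence $Q'=0$.

We can now write $\Pi Q=\mu(Q)P$ for a linear functional $\mu$ with $\mu(P)=\mu(I_d)=1$. It is nonnegative on functions $Q\geq0$, because $\cL$ preserves such functions. Since $w\cD$ lies within $4^{-|w|}$ of $[0,1]$, we also have $|\mu(Q)|\ll\sup_{[0,1]}\|Q\|$. By the Riesz representation theorem $\mu$ is a matrix measure. This proves (1) and (2).

Finally, $1$ is a simple isolated eigenvalue of $\cL$. For $s$ near $s_0$ it therefore deforms holomorphically, together with its projection. Its derivative at $s_0$ is $-\chi$, where
\[
\chi=\mu\Big(\sum_{w\in\cA}2\log|j(w,\tau)|\cdot|j(w,\tau)|^{-2s_0}\rho(w)^*P(w\tau)\rho(w)\Big)\geq(\log4)\,\mu(\cL P)>0.
\]
Part (3) follows.
\end{proof}

\begin{lem}
\label{l:measure}
The measure $\mu$ has the following properties:
\begin{enumerate}
\item it has no atoms, and for all $w\in\Sigma$ and Borel sets $Y\subseteq[0,1]$,
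\begin{equation}
\label{eq:conformal}
\mu(wY)=\int_Yj(w,x)^{-2s_0}\rho(w)\,d\mu(x)\,\rho(w)^*;
\end{equation}
\item every matrix measure satisfying (1) is a scalar multiple of $\mu$;
\item $\mu(I)$ is positive definite for every interval $I$ of positive length, and
\begin{equation}
\label{eq:gibbs}
\Tr\mu(I_w)\asymp N(w)^{-2s_0}\|\rho(w)\|^2.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The identity $\mu(\cL_{s_0}^nQ)=\mu(Q)$ says that $\mu=\sum_{w\in\cA^n}\mu_w$, where $\mu_w$ is the image under $w$ of the measure $j(w,x)^{-2s_0}\rho(w)\,d\mu\,\rho(w)^*$. The measure $\mu_w$ is supported on $I_w$.

By compactness, $p_{UT}$ and $p_{UT^2}$ are bounded below by some $c>0$, so $p_w\leq1-c$ for every $w\in\cA$. As $p_{w'w}(z)=p_{w'}(wz)p_w(z)$, we get $p_w\leq(1-c)^{|w|}$ for all $w\in\Sigma$. Then \eqref{eq:prob} gives $N(w)^{-2s_0}\|\rho(w)\|^2\ll(1-c)^{|w|}$, and the same bound holds for the mass of $\mu_w$. A point lies in at most two of the intervals $I_w$ with $w\in\cA^n$. Hence $\mu$ has no atoms, and \eqref{eq:conformal} follows.

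If $\mu'$ satisfies (1), then $\mu'(\cL_{s_0}Q)=\mu'(Q)$. Proposition \ref{p:spectrum}(2) gives $\mu'(Q)=\mu'(P)\mu(Q)$, which proves (2).

Let $M=\mu([0,1])$. By \eqref{eq:conformal}, $\mu(I_w)$ lies between two fixed positive multiples of $N(w)^{-2s_0}\rho(w)M\rho(w)^*$. Since $\mu(I_w)\leq M$, the image of $M$ is stable under $\rho(\Sigma)$. It is nonzero, so $M$ is positive definite. Every interval of positive length contains some $I_w$, and (3) follows.
\end{proof}

\section{The Petersson product}
\label{s:petersson}

Let $\cT$ be the ideal triangle with vertices $0$, $1$ and $\infty$. Its translates under $\Gamma$ form the Farey tessellation of $\uhp$. The triangles contained in $\cD$ are the $w'\cT$, where $w'$ is a word in $T$ and $U$ that begins with $U$. Such a word factors uniquely as $wU^aT^b$ with $w\in\Sigma$, $a\geq1$ and $b\geq0$. Thus, up to sets of measure zero,
\begin{equation}
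\label{eq:tiling}
\cD=\bigsqcup_{w\in\Sigma}wB,\qquad\text{where}\qquad B=\bigsqcup_{a\geq1,\ b\geq0}U^aT^b\cT.
\end{equation}
For $\tau\in\cT$ we have $|j(U^aT^b,\tau)|\geq a|\tau+b|\geq\frac12a(1+b)\min(y,1)$. Consequently, for fixed $s\geq0$,
\begin{equation}
\label{eq:tail}
\begin{aligned}
\im(U^aT^b\tau)^s&\ll(a(1+b))^{-2s}(y^s+y^{-s}),\\
\|\rho(U^aT^b)\|&\ll(a(1+b))^m.
\end{aligned}
\end{equation}

Since $\rho(-1)=\pm1$, we may form the Eisenstein series
\[
E(\tau,s)=\sum_{\substack{\gamma\in\Gamma/\{\pm1\}\\ \gamma\cT\subseteq\cD}}\im(\gamma\tau)^s\rho(\gamma)^*\rho(\gamma).
\]

\begin{prop}
\label{p:metric}
The series $E(\tau,s)$ converges for $s>s_0$, and the limit
\[
H(\tau)=\lim_{s\to s_0^+}(s-s_0)E(\tau,s)
\]
exists for all $\tau\in\uhp$. The function $H$ is real analytic and positive definite, and
\[
\rho(\gamma)^*H(\gamma\tau)\rho(\gamma)=H(\tau)\quad(\gamma\in\Gamma),\qquad y^2(\partial_x^2+\partial_y^2)H=\delta(\delta+1)H.
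\]
\end{prop}
\begin{proof}
First let $\tau$ be an interior point of a Farey triangle, and let $E'(\tau,s)$ be the same sum taken over those $\gamma$ with $\gamma\tau\in\cD$. For $\tau\in\cT$ the two sums agree. When $\tau$ crosses an edge, the index set of $E'$ changes only by the two elements that carry this edge to the arc bounding $\cD$. So $E$ and $E'$ differ in finitely many terms.

By \eqref{eq:tiling}, with $R_s=(1-\cL_s)^{-1}I_d$ we have
\[
E'(\tau,s)=\sum_{\gamma\tau\in B}\im(\gamma\tau)^s\rho(\gamma)^*R_s(\gamma\tau)\rho(\gamma).
\]
By \eqref{eq:tail}, the series $\sum_{\gamma\tau\in B}\im(\gamma\tau)^s\|\rho(\gamma)\|^2$ converges for $s>m+\frac12$. Propositions \ref{p:pressure} and \ref{p:spectrum} now show that the limit exists, and that
\begin{equation}
\label{eq:H}
H(\tau)=\chi^{-1}\sum_{\gamma\tau\in B}\im(\gamma\tau)^{s_0}\rho(\gamma)^*P(\gamma\tau)\rho(\gamma).
\end{equation}
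This is positive definite and satisfies the transformation law.

If $\tau$ and $\tau'$ are at hyperbolic distance $r$, then $\im\gamma\tau\leq e^r\im\gamma\tau'$ for all $\gamma$, and so $E(\tau,s)\leq e^{rs}E(\tau',s)$. Hence the limit exists everywhere, locally uniformly, and it is continuous and positive definite. Each term of $E(\tau,s)$ is an eigenfunction of $y^2(\partial_x^2+\partial_y^2)$ with eigenvalue $s(s-1)$. Thus $H$ satisfies the differential equation as a distribution, and it is real analytic by elliptic regularity.
\end{proof}

\begin{dfn}
The \emph{Petersson product} of $F,G\in S_k(\rho)$ is
\[
\langle F,G\rangle=\int_{\Gamma\backslash\uhp}G(\tau)^*H(\tau)F(\tau)\,y^k\,dA.
\]
\end{dfn}

The integral converges by the next result, applied to $\Phi=y^kFF^*$, and it defines an inner product on $S_k(\rho)$.

\begin{prop}
\label{p:unfold}
Let $\Phi\geq0$ be a continuous matrix-valued function on $\uhp$ with $\Phi(\gamma\tau)=\rho(\gamma)\Phi(\tau)\rho(\gamma)^*$, which decays exponentially as $y\to\infty$, uniformly for $0\leq x\leq1$. Let $Q$ be a Lipschitz matrix-valued function on the square $0\leq x,y\leq1$. Then
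\[
\Lambda(s)=\int_0^1\!\!\int_0^1\Tr(Q\Phi)\,y^{s-2}\,dx\,dy
\]
converges absolutely for $\re s>s_0$. It extends holomorphically to a neighbourhood of $\re s\geq s_0$, apart from at most a simple pole at $s_0$ with residue
\[
\mu(Q)\int_{\Gamma\backslash\uhp}\Tr(H\Phi)\,dA.
\]
The last integral is finite.
\end{prop}
\begin{proof}
An element of $\Gamma$ permutes the vertices of $\cT$ cyclically, so $\Phi$ decays exponentially at all three. Hence $\int_\cT\|\Phi\|y^s\,dA$ is finite for every real $s$. The part of the square outside $\cD$ lies in $\cT$, and so it contributes an entire function to $\Lambda$. By \eqref{eq:tail}, the integral $\int_B\|\Phi\|y^s\,dA$ is finite for $s>m+\frac12$.

For $\re s>s_0$, changing variables on each set $wB$ in \eqref{eq:tiling} gives
\[
\int_\cD\Tr(Q\Phi)\,y^s\,dA=\sum_{n\geq0}\int_B\Tr\big((\cL_s^nQ)\Phi\big)y^s\,dA=\int_B\Tr\big(((1-\cL_s)^{-1}Q)\Phi\big)y^s\,dA.
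\]
The convergence is absolute, since $\sum_nZ_n(\re s)$ is finite. Proposition \ref{p:spectrum}(3) provides the continuation, with residue $\chi^{-1}\mu(Q)\int_B\Tr(P\Phi)y^{s_0}\,dA$. By \eqref{eq:H}, folding this integral onto $\Gamma\backslash\uhp$ gives the stated expression.
\end{proof}

\section{Mean squares}
\label{s:meansquares}

For $\ell\in\ZZ$ define
\[
\Xi_\ell=\int_0^1e^{-2\pi i\ell x}\,e^{-2\pi iLx}\,d\mu(x)\,(e^{-2\pi iLx})^*.
\]
These matrices depend only on $\rho$, and $\Tr\Xi_0>0$.

\begin{thm}
\label{t:main}
Let $\rho$ be an irreducible nonexpanding representation of $\Gamma$ with growth exponent $\delta$. Let $F,G\in S_k(\rho)$ be nonzero, with Fourier coefficients $a_n$ and $b_n$. Then the following hold:
\begin{enumerate}
\item $k+\delta>0$;
\item for each integer $\ell\geq0$, as $X\to\infty$,
\[
\sum_{n\leq X}a_{n+\ell}b_n^*=\frac{(4\pi X)^{k+\delta}}{\Gamma(k+\delta+1)}\Big(\langle F,G\rangle\,\Xi_\ell+o(1)\Big).
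\]
\end{enumerate}
\end{thm}
\begin{proof}
The function $y|\eta(\tau)|^4$ is $\Gamma$-invariant. For small $\veps>0$, Proposition \ref{p:unfold} applies to $\Phi=(y|\eta|^4)^{-\veps}y^kFF^*$ and $Q=I_d$. On the unit square,
\[
\Tr\Phi\asymp y^{k-\veps}\,\Big\|\tilde F\prod_{n\geq1}(1-q^n)^{-2\veps}\Big\|^2.
\]
By Parseval's identity, the integral over $x$ of the last factor has a positive lower bound for $y\leq1$. Convergence of $\Lambda(s)$ therefore forces $k-\veps+s>1$ for all $s>s_0$. Thus $k+\delta\geq\veps$, which proves (1).

Let $\Psi(q)$ be a row vector of polynomials, and write $\Psi\tilde F=\sum_{n\geq0}u_nq^n$. Apply Proposition \ref{p:unfold} with
\[
\Phi=y^kFF^*,\qquad Q=(\Psi e^{-2\pi iL\tau})^*(\Psi e^{-2\pi iL\tau}),
\]
so that $\Tr(Q\Phi)=y^k|\Psi\tilde F|^2$. Put $z=k+s-1$ and $\kappa=k+\delta$. For $\re z>\kappa$, Parseval's identity gives
\begin{align*}
\Lambda(s)&=\sum_{n\geq0}|u_n|^2\int_0^1e^{-4\pi ny}y^{z-1}\,dy\\
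&=\frac{|u_0|^2}{z}+\frac{\Gamma(z)}{(4\pi)^z}\sum_{n\geq1}\frac{|u_n|^2}{n^z}-\sum_{n\geq1}|u_n|^2\int_1^\infty e^{-4\pi ny}y^{z-1}\,dy.
\end{align*}
The last sum is entire, and $\kappa>0$. Hence $\sum|u_n|^2n^{-z}$ converges for $\re z>\kappa$, and it continues across the line $\re z=\kappa$ apart from at most a simple pole at $\kappa$. The residue there is $R=(4\pi)^\kappa\Gamma(\kappa)^{-1}\mu(Q)\langle F,F\rangle$. For a Dirichlet series with nonnegative coefficients and these properties, the Wiener--Ikehara theorem \cite[Chapter III]{Korevaar} says that the coefficients up to $X$ have sum $(R/\kappa+o(1))X^\kappa$. Therefore
\begin{equation}
\label{eq:diagonal}
\frac{\Gamma(\kappa+1)}{(4\pi X)^\kappa}\sum_{n\leq X}|u_n|^2\longrightarrow\langle F,F\rangle\int_0^1(\Psi e^{-2\pi iLx})\,d\mu(x)\,(\Psi e^{-2\pi iLx})^*.
\end{equation}

Both sides of \eqref{eq:diagonal} are Hermitian forms in $F$ for fixed $\Psi$, and in $\Psi$ for fixed $F$. Polarizing in each variable gives the corresponding limit for $\sum u_n\overline{u_n'}$, where $\Psi'\tilde G=\sum u_n'q^n$. Take $\Psi=\xi$ and $\Psi'=q^\ell\xi'$, with $\xi$ and $\xi'$ arbitrary constant row vectors. Then $u_{n+\ell}\overline{u'_{n+\ell}}=\xi a_{n+\ell}b_n^*\xi'^*$, and we obtain (2).
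\end{proof}

For a left eigenvector $\xi$ of $\rho(T)$, put $C_\xi=\xi\,\mu([0,1])\,\xi^*$ and $\mu_\xi=C_\xi^{-1}\xi\mu\xi^*$. By Lemma \ref{l:measure}, $C_\xi>0$, and $\mu_\xi$ is a probability measure with no atoms and with support $[0,1]$.

\begin{cor}
\label{c:component}
Let $\xi F=q^\alpha\sum c_nq^n$ be a component of a nonzero $F\in S_k(\rho)$. Then
\[
\sum_{n\leq X}|c_n|^2\sim C_\xi\langle F,F\rangle\frac{(4\pi X)^{k+\delta}}{\Gamma(k+\delta+1)},\qquad
\frac{\sum_{n\leq X}c_{n+\ell}\overline{c_n}}{\sum_{n\leq X}|c_n|^2}\longrightarrow\int_0^1e^{-2\pi i\ell x}\,d\mu_\xi(x).
\]
In particular $c_n=o(n^{(k+\delta)/2})$, while $c_n$ is not $o(n^{(k+\delta-1)/2})$.
\end{cor}
\begin{proof}
Since $\xi e^{-2\pi iLx}=e^{-2\pi i\alpha x}\xi$ with $\alpha$ real, we have $\xi\,\Xi_\ell\,\xi^*=C_\xi\int e^{-2\pi i\ell x}d\mu_\xi$. Both formulas now follow from Theorem \ref{t:main}, and the last assertion follows from the first formula.
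\end{proof}

\begin{ex}
For the trivial representation, $\delta=0$, $\mu$ is Lebesgue measure, and $H=3/\pi$. Corollary \ref{c:component} is then Rankin's asymptotic formula \cite{Rankin}, without its error term.
\end{ex}

\section{The absolutely continuous case}
\label{s:ac}

We call a matrix measure \emph{singular} if its trace is singular with respect to Lebesgue measure. In this section we find all $\rho$ for which $\mu$ is not singular. We need two classical facts, for which see \cite{IK}. The Gauss map preserves the measure $dx/(1+x)$ and is mixing. Its natural extension
\[
\Big(\frac1{a+x},\ x'\Big)\longmapsto\Big(x,\ \frac1{a+x'}\Big)
\]
preserves the measure $dx\,dx'/(1+xx')^2$ on $[0,1]^2$ and is also mixing. In particular the squares of both maps are ergodic.

\begin{prop}
\label{p:rigidity}
The following are equivalent:
\begin{enumerate}
\item $\mu$ is not singular;
\item $\|\rho(\gamma)\|\asymp\|\gamma\|^\delta$ for $\gamma\in\Gamma$;
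\item $\rho$ is of quasimodular type.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). The absolutely continuous part of $\mu$ is nonzero and satisfies \eqref{eq:conformal}. By Lemma \ref{l:measure}(2) it is all of $\mu$. Write $d\mu=W(x)\,dx$. Since $w$ has derivative $j(w,x)^{-2}$, equation \eqref{eq:conformal} becomes
\begin{equation}
\label{eq:density}
W(wx)=j(w,x)^{-2\delta}\rho(w)W(x)\rho(w)^*
\end{equation}
for almost all $x$. Put $g=\Tr(PW)$. From \eqref{eq:density} and $\cL_{s_0}P=P$ we get
\[
\sum_{w\in\cA}j(w,x)^{-2}g(wx)=g(x).
\]
This says that the probability measure $g\,dx$ is invariant under the square of the Gauss map. By ergodicity $g$ is a positive multiple of $1/(1+x)$. Hence $\Tr\mu(I_w)\asymp|I_w|\asymp N(w)^{-2}$, and \eqref{eq:gibbs} gives $\|\rho(w)\|\asymp N(w)^\delta$ for $w\in\Sigma$. The map $\Gamma\to\Sigma$ in the proof of Proposition \ref{p:pressure} extends this estimate to $\Gamma$, which proves (2).

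Conversely, (2) and \eqref{eq:gibbs} give $\Tr\mu(I_w)\ll|I_w|$. Up to a countable set, every open subset of $[0,1]$ is a disjoint union of intervals $I_w$. So $\mu$ is absolutely continuous, and (1) holds. We saw in Example \ref{ex:quasi} that (3) implies (2).

It remains to deduce (3) from (2), which we do by induction on $d$. Taking $\gamma=T^b$ shows that $\delta=m$ is an integer. If $m=0$, then $\rho(\Gamma)$ is bounded and $\rho$ is unitarizable. So assume that $m>0$.

The formula $\rho'(\gamma)=\rho(\gamma^t)^*$ defines another irreducible nonexpanding representation, and it satisfies (2) with the same exponent. Let $W$ and $W'$ be the densities of the measures attached to $\rho$ and $\rho'$, and define
\[
K(x,x')=\frac{\Tr(W(x)W'(x'))}{(1+xx')^{2m}}.
\]
Note that $(U^aT^b)^t=U^bT^a$, so that $\Sigma$ is stable under transposition, and that
\[
(1+(wx)x')\,j(w,x)=(x',1)\,w\,(x,1)^t=(1+x(w^tx'))\,j(w^t,x').
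\]
Combining this with \eqref{eq:density} for $\rho$ and for $\rho'$, we find that for all $w\in\Sigma$ and almost all $(x,x')$,
\begin{equation}
\label{eq:kernel}
K(wx,x')=\frac{\Tr\big(\rho(w)W(x)\rho(w)^*W'(x')\big)}{\big((x',1)\,w\,(x,1)^t\big)^{2m}}=K(x,w^tx').
\end{equation}
For $w\in\cA$ this says that $K$ is invariant under the square of the natural extension. Hence $K$ is almost everywhere equal to a constant $c$. We have $c>0$, because the integrals of $W$ and $W'$ are positive definite. As $\Sigma$ is countable, we can fix a single pair $(x,x')$ such that
\begin{equation}
\label{eq:identity}
\Tr\big(\rho(w)W(x)\bar\rho(w)^tW'(x')\big)=c\,\big((x',1)\,w\,(x,1)^t\big)^{2m}\qquad\text{for all }w\in\Sigma.
\end{equation}

Let $\mathbf G$ be the Zariski closure of the image of $\Gamma$ under $(\nu,\rho,\bar\rho)$ in $\SL_2(\CC)\times\GL_d(\CC)^2$. The Zariski closure of a submonoid is a group, so $\Sigma$ is dense in $\mathbf G$, and \eqref{eq:identity} is a polynomial identity on $\mathbf G$. The group $\mathbf G$ has a faithful semisimple representation, so it is reductive, and it projects onto $\SL_2(\CC)$. Exactly one simple ideal of its Lie algebra maps isomorphically onto $\mathfrak{sl}_2$. Since $\SL_2(\CC)$ is simply connected, this ideal integrates to a section of the projection with normal image. Thus $\mathbf G\cong\SL_2(\CC)\times\mathbf G'$, where $\mathbf G'$ is the kernel of the projection.

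As $\rho$ and $\bar\rho$ are irreducible representations of $\mathbf G$, each is the tensor product of a symmetric power of $\nu$ with a representation of $\mathbf G'$. The right side of \eqref{eq:identity} is not constant on the factor $\SL_2(\CC)$, so at least one of these two symmetric powers is nontrivial. Conjugating if necessary, we get $\rho\cong\Sym^r\nu\otimes\sigma$ with $r\geq1$.

The representation $\sigma$ is irreducible, and $\|\sigma(\gamma)\|\asymp\|\gamma\|^{m-r}$. So it is nonexpanding and satisfies (2) with exponent $m-r$. By induction, $\sigma$ is the tensor product of $\Sym^{m-r}\nu$ with a unitary representation. But $\Sym^r\nu\otimes\Sym^{m-r}\nu$ is reducible when $m>r$. Hence $m=r$, and $\sigma$ is unitarizable.
\end{proof}

\begin{thm}
\label{t:unitary}
Let $\rho$ be an irreducible nonexpanding representation of $\Gamma$, and let $q^\alpha\sum c_nq^n$ be a component of a nonzero form in $S_k(\rho)$. Then the following are equivalent:
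\begin{enumerate}
\item $\sum_{n\leq X}|c_n|^2=O(X^{k+\veps})$ for every $\veps>0$;
\item $\delta=0$;
\item $\rho$ is unitarizable.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\delta\geq0$, Corollary \ref{c:component} shows that (1) and (2) are equivalent. Example \ref{ex:quasi} shows that (3) implies (2). If $\delta=0$, then \eqref{eq:gibbs} and $\|\rho(w)\|\geq1$ give $\Tr\mu(I_w)\gg|I_w|$. Thus $\Tr\mu$ dominates a positive multiple of Lebesgue measure, and it is not singular. By Proposition \ref{p:rigidity} the group $\rho(\Gamma)$ is bounded, and (3) follows.
\end{proof}

\section{The singular case}
\label{s:singular}

We can now describe the correlations of the coefficients for every $\rho$. In the singular case the same analysis improves the pointwise bound of Corollary \ref{c:component} by a power of $n$.

\begin{thm}
\label{t:dichotomy}
Let $\rho$ be an irreducible nonexpanding representation of $\Gamma$. Let $F\in S_k(\rho)$ be nonzero, with Fourier coefficients $a_n$, and let $\xi F=q^\alpha\sum c_nq^n$ be a component. For $\ell\geq1$ put
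\[
\theta_\ell=\lim_{X\to\infty}\frac{\sum_{n\leq X}c_{n+\ell}\overline{c_n}}{\sum_{n\leq X}|c_n|^2}=\int_0^1e^{-2\pi i\ell x}\,d\mu_\xi(x).
\]
Then exactly one of the following holds:
\begin{enumerate}
\item \emph{Absolutely continuous case}: $\rho$ is of quasimodular type, $\mu_\xi$ is Lebesgue measure, and $\theta_\ell=0$ for all $\ell\geq1$.
\item \emph{Singular case}: $\rho$ is not of quasimodular type, $\mu_\xi$ is singular continuous with support $[0,1]$, and $\sum_{\ell\geq1}|\theta_\ell|^2=\infty$. Moreover $\|a_n\|=O(n^{(k+\delta)/2-\beta})$ for some $\beta>0$ depending only on $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
First let $\rho=\Sym^r\nu\otimes\sigma$ with $\sigma$ unitary. A change of basis does not affect the correlations, and these determine $\mu_\xi$, so there is no loss in assuming equality here. Let $v(x)$ be the $r$th symmetric power of the vector $(x,1)^t$. The function $W(x)=v(x)v(x)^*\otimes I$ satisfies \eqref{eq:density} with $\delta=r$. By Lemma \ref{l:measure}(2), $d\mu$ is a multiple of $W\,dx$. Since $\sigma(T)$ is diagonalizable, $\xi=\xi_0\otimes\xi_1$ with $\xi_0$ fixed by $\Sym^rT$. The polynomial $\xi_0v(x)$ is periodic, hence constant, and so $\mu_\xi$ is Lebesgue measure.

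Now suppose that $\rho$ is not of quasimodular type. By Proposition \ref{p:rigidity} the measure $\mu$ is singular, and so is $\mu_\xi$. We have already seen that $\mu_\xi$ has no atoms and has full support. A measure with square summable Fourier coefficients is absolutely continuous, so $\sum|\theta_\ell|^2=\infty$.

For the last assertion define
\[
Y_n(s)=\sum_{w\in\cA^n}N(w)^{-2s}\|\rho(w)\|.
\]
This is submultiplicative in $n$, and it is finite and continuous for $s>(m+1)/2$. By Proposition \ref{p:pressure} that range contains $s_1=1+\delta/2$. By \eqref{eq:gibbs},
\[
Y_n(s_1)\asymp\sum_{w\in\cA^n}\big(|I_w|\cdot\Tr\mu(I_w)\big)^{1/2}.
\]
Given $\veps>0$, choose a compact set of Lebesgue measure zero on which $\Tr\mu$ has mass greater than $1-\veps$. For large $n$, the intervals $I_w$ that meet it have total length less than $\veps$, and the others have total mass less than $\veps$. The Cauchy--Schwarz inequality bounds the last sum by $2\sqrt\veps$. Hence $Y_n(s_1)<1$ for some $n$. By continuity the same inequality holds at $s=s_1-\beta>(m+1)/2$ for some $\beta>0$, and then $\sum_nY_n(s)$ converges.

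Using \eqref{eq:tiling} and \eqref{eq:tail} as in the proof of Proposition \ref{p:unfold}, we obtain
\[
\int_\cD\|F\|\,y^{k/2+s}\,dA\leq\sum_{n\geq0}Y_n(s)\int_B\|F\|\,y^{k/2+s}\,dA<\infty.
\]
The integral over the rest of the unit square is also finite. For $y\leq1$ we have $\|a_n\|e^{-2\pi ny}\ll\int_0^1\|F(x+iy)\|\,dx$. Multiply this by $y^{k/2+s-2}$ and integrate over $1/(2n)\leq y\leq1/n$. The result is $\|a_n\|\ll n^{k/2+s-1}=n^{(k+\delta)/2-\beta}$.
\end{proof}

\begin{ex}
The singular case already occurs in rank two. Let $0<\alpha<\frac16$ with $\alpha\neq\frac1{12}$, and let $K=1728/j$, where $j$ now denotes the modular invariant. By \cite[\S3]{FM} there is an irreducible $\rho$ of rank two with exponents $\alpha$ and $\frac16-\alpha$, and
\[
K^\alpha\,{}_2F_1\big(\alpha,\alpha+\tfrac13;2\alpha+\tfrac56;K\big)=(1728q)^\alpha\sum_{n\geq0}c_nq^n
\]
is a component of a cusp form of weight zero for $\rho$. The $c_n$ are rational when $\alpha$ is. Theorem \ref{t:main}(1) gives $\delta>0$, so $\rho$ is not unitarizable. Since $\rho(T)$ is diagonalizable, $\rho$ is therefore not of quasimodular type. Thus $\sum_{n\leq X}c_n^2$ is asymptotic to a positive multiple of $X^\delta$, and for infinitely many $\ell$ the sum $\sum_{n\leq X}c_nc_{n+\ell}$ has the same order of magnitude.
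\end{ex}

\begin{ex}
In rank four, a representation of quasimodular type is unitarizable, or the tensor product of $\nu$ with a unitary representation of rank two, or a twist of $\Sym^3\nu$ by a character. The growth exponents are $0$, $1$ and $3$, respectively. All other irreducible nonexpanding representations of rank four fall under the singular case. This includes those for which the differential equations of \cite[\S\S5--6]{FM} are only solved recursively.
\end{ex}

\end{document}
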